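\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}

\def\Z{{\mathbb Z}}
\def\bi{{\boldsymbol i}}
\def\bj{{\boldsymbol j}}
\def\al{{\alpha}}
\def\de{{\delta}}
\def\la{{\lambda}}
\def\eps{{\varepsilon}}

\begin{document}

\title[Classification of homogeneous representations]{An Elementary
Classification of Homogeneous Representations of Khovanov-Lauda Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kleshchev and Ram which classifies the
irreducible modules concentrated in one degree over a simply laced
Khovanov-Lauda algebra. The proof uses only the defining relations. It needs no
basis theorem, no character theory, and no facts about reduced words in the
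symmetric group.
\end{abstract}
\maketitle

\section{Introduction}\label{SIntro}

In \cite{KR1}, Kleshchev and Ram classified the {\em homogeneous} irreducible
modules, those which live in a single degree, over the simply laced algebras
$R_\al$ of Khovanov and Lauda \cite{KL} and Rouquier \cite{Ro}. To show that
their list is complete, they first determine the character of such a module,
using the fact that a non-reduced word in the symmetric group can be shortened
after braid moves. They then appeal to the linear independence of the
irreducible characters \cite[Theorem 3.17]{KL}, which depends in turn on the
basis theorem for $R_\al$, on induction and restriction, and on crystal
operators. The later accounts \cite{KR2,K,FL} quote the classification from
\cite{KR1}, and we know of no other proof of it in this generality.

The purpose of this note is to replace both steps by one short computation. Let
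$A$ be the quotient of $R_\al$ in which the polynomial generators are set to
zero. We show that $e(\bi)Ae(\bi)$ is spanned by $e(\bi)$ for each of the
idempotent generators $e(\bi)$. It follows that two irreducible $A$-modules
with a single weight in common are isomorphic, so no character has to be
computed. This gives the classification \cite[Theorem 3.4]{KR1}, over any field
and for any graph without loops or multiple edges. The equivalence of
`homogeneous' and `calibrated' \cite[Corollary 3.2]{KR1} comes with it.

Several ingredients are borrowed. The modules $S(C)$, Lemma~\ref{LComb}(i) and
Lemma~\ref{LRel} are from \cite[\S\S3.1--3.2]{KR1}. The induction leading to
(\ref{ETower}) is the one familiar from the work of Jones on Temperley-Lieb and
Hecke algebras \cite{J1,J2}. The last step of our proof is an instance of
idempotent truncation, cf.\ \cite[\S6.2]{G}. Related computations for
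semisimple cyclotomic quotients in types $A$ and $C$, which work with reduced
words and tableaux, appear in \cite[\S2.4]{M} and \cite[\S3.1]{Sp}. Our
contribution is the observation that Jones' induction gives
Proposition~\ref{PCorner} at once, and that this proposition is all the
classification requires. Everything we use is proved below.

\section{Khovanov-Lauda algebras}

\subsection{Generators and relations}
Fix a field $F$ and a graph $\Gamma$ with no loops or multiple edges. Its
vertex set $I$ may be infinite, and it may have cycles. Vertices joined by an
edge are {\em neighbors}. For $b,c\in I$ put $a_{bc}=2$ if $b=c$, put
$a_{bc}=-1$ if $b$ and $c$ are neighbors, and put $a_{bc}=0$ otherwise. Orient
the edges in any way, and let $\eps_{bc}$ be $1$ if $b\to c$, be $-1$ if
$c\to b$, and be $0$ otherwise.

Let $\al$ be a formal sum of $d\geq 1$ symbols $\al_b$ $(b\in I)$, with
repetitions allowed. The elements of the finite set
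$$
I^\al=\{\bi=(i_1,\dots,i_d)\in I^d\mid \al_{i_1}+\dots+\al_{i_d}=\al\}
$$
are called {\em weights}. We write $s_r\bi$ for the result of interchanging the
entries $i_r$ and $i_{r+1}$ of $\bi$.

The algebra $R_\al$ is the unital $F$-algebra with generators $e(\bi)$
$(\bi\in I^\al)$, $y_1,\dots,y_d$, $\psi_1,\dots,\psi_{d-1}$ and relations
\begin{gather}
e(\bi)e(\bj)=\de_{\bi,\bj}e(\bi),\quad
{\textstyle\sum_{\bi}}\,e(\bi)=1,\quad
\psi_re(\bi)=e(s_r\bi)\psi_r;\label{RIdem}\\
y_re(\bi)=e(\bi)y_r,\quad y_ry_s=y_sy_r,\quad
y_t\psi_r=\psi_ry_t\ \ (t\neq r,r+1);\label{RY}\\
(y_{r+1}\psi_r-\psi_ry_r)e(\bi)=(\psi_ry_{r+1}-y_r\psi_r)e(\bi)
=\de_{i_r,i_{r+1}}e(\bi);\label{RMixed}\\
\psi_r^2e(\bi)=
\begin{cases}
e(\bi)&\text{if $a_{i_ri_{r+1}}=0$,}\\
\eps_{i_ri_{r+1}}(y_r-y_{r+1})e(\bi)&\text{otherwise;}
\end{cases}\label{RSquare}\\
\psi_r\psi_t=\psi_t\psi_r\quad(|r-t|>1);\label{RFar}\\
(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)e(\bi)
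=\de_{i_r,i_{r+2}}\,\eps_{i_ri_{r+1}}\,e(\bi).\label{RBraid}
\end{gather}
It is $\Z$-graded, with $e(\bi)$, $y_r$ and $\psi_re(\bi)$ in degrees $0$, $2$
and $-a_{i_ri_{r+1}}$ respectively.

Modules and submodules are understood to be graded. A module $M$ is the direct
sum of its {\em weight spaces} $M_\bi=e(\bi)M$, and
$\psi_rM_\bi\subseteq M_{s_r\bi}$. The {\em weights of $M$} are the $\bi$ with
$M_\bi\neq0$.

\subsection{Components of the weight graph}
Following \cite{KR1}, we say that $s_r$ is {\em admissible} for $\bi$ when
$a_{i_ri_{r+1}}=0$. Joining $\bi$ to $s_r\bi$ in each such case makes $I^\al$
into the {\em weight graph} $G_\al$. A connected component of $G_\al$ is
{\em homogeneous} if all of its weights $\bi$ have the following property:
\begin{equation}\label{EHom}
\begin{split}
&\text{whenever $r<s$ and $i_r=i_s$, there are at least two}\\
&\text{indices $t$ with $r<t<s$ for which $i_t$ is a neighbor of $i_r$.}
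\end{split}
\end{equation}
Call a weight {\em forbidden} if it has consecutive entries $b,b$, or
consecutive entries $b,c,b$ with $b$ and $c$ neighbors.

\begin{Lemma}\label{LComb}
The following hold for every component $C$ of $G_\al$.
\begin{enumerate}
\item[{\rm (i)}] $C$ is homogeneous if and only if it contains no forbidden
weight.
\item[{\rm (ii)}] If $C$ is homogeneous and $\bi\in C$, then $s_r\bi\in C$ if
and only if $s_r$ is admissible for $\bi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) A forbidden weight violates (\ref{EHom}). Conversely, suppose that $C$ is
not homogeneous. Among all violations $(\bi,r,s)$ of (\ref{EHom}) with
$\bi\in C$, take one with $s-r$ least, and put $b=i_r=i_s$. If $s=r+1$, then
$\bi$ is forbidden. Otherwise $i_{r+1}$ is a neighbor of $b$: if it were not,
$s_r\bi$ would lie in $C$ (possibly being $\bi$ itself), and $(s_r\bi,r+1,s)$
would be a shorter violation. By symmetry $i_{s-1}$ is a neighbor of $b$. As
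(\ref{EHom}) fails, $r+1=s-1$, so $\bi$ is forbidden.

(ii) The `if' part is the definition of $G_\al$. If $s_r$ is not admissible,
then $b=i_r$ and $c=i_{r+1}$ are neighbors by (i). The subsequence formed by
all entries equal to $b$ or $c$ is unchanged along the edges of $G_\al$, but it
differs for $\bi$ and $s_r\bi$. So $s_r\bi\notin C$.
\end{proof}

\section{Homogeneous representations}

An $R_\al$-module is {\em homogeneous} if it lives in a single degree, and
{\em calibrated} if every $y_r$ annihilates it. As $\deg y_r=2$, homogeneous
modules are calibrated.

\subsection{The calibrated quotient}
Calibrated modules are the same as modules over
$$
A:=R_\al/(y_1,\dots,y_d),
$$
the quotient by the two-sided ideal which the $y_r$ generate. We keep the names
$e(\bi)$ and $\psi_r$ for the images of the generators in $A$.

\begin{Lemma}\label{LRel}
In $A$ we have $e(\bi)=0$ for every forbidden weight $\bi$, and
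$\psi_{r+1}\psi_r\psi_{r+1}=\psi_r\psi_{r+1}\psi_r$ for $1\leq r\leq d-2$.
\end{Lemma}

\begin{proof}
If $i_r=i_{r+1}$, then $e(\bi)=0$ by (\ref{RMixed}). Suppose that
$(i_r,i_{r+1},i_{r+2})=(b,c,b)$ with $b$ and $c$ neighbors. Each of $s_r\bi$
and $s_{r+1}\bi$ has two equal consecutive entries, so
$\psi_re(\bi)=\psi_{r+1}e(\bi)=0$ by (\ref{RIdem}), and (\ref{RBraid}) gives
$e(\bi)=0$. Thus the right hand side of (\ref{RBraid}) vanishes in $A$ for all
$\bi$, and summing over $\bi$ gives the braid relation.
\end{proof}

\begin{Proposition}\label{PCorner}
For every $\bi\in I^\al$ we have $e(\bi)Ae(\bi)=Fe(\bi)$.
\end{Proposition}

\begin{proof}
Let $A_k$ be the subalgebra of $A$ generated by all the $e(\bj)$ together with
$\psi_1,\dots,\psi_{k-1}$. Thus $A_1$ is the span of the $e(\bj)$, and $A_d=A$.
By (\ref{RSquare}), every $\psi_k^2$ lies in $A_1$. We claim that
\begin{equation}\label{ETower}
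A_{k+1}=A_k+A_k\psi_kA_k\qquad(1\leq k<d).
\end{equation}
The right hand side contains the generators of $A_{k+1}$, and it is closed
under multiplication as soon as it contains $\psi_kA_k\psi_k$. For $k=1$ we
have $\psi_1A_1\psi_1=A_1\psi_1^2\subseteq A_1$. For $k>1$ we have
$\psi_kA_{k-1}=A_{k-1}\psi_k$ by (\ref{RIdem}) and (\ref{RFar}), so induction
on $k$ and the braid relation give
\begin{align*}
\psi_kA_k\psi_k
&=A_{k-1}\psi_k^2+A_{k-1}\psi_k\psi_{k-1}\psi_kA_{k-1}\\
&=A_{k-1}\psi_k^2+A_{k-1}\psi_{k-1}\psi_k\psi_{k-1}A_{k-1}
\ \subseteq\ A_k+A_k\psi_kA_k.
\end{align*}
This proves (\ref{ETower}).

Now fix $k<d$, and let $E$ be the sum of all $e(\bj)$ with $j_{k+1}=i_{k+1}$.
Then $Ee(\bi)=e(\bi)$, and $E$ commutes with $A_k$, since $s_1,\dots,s_{k-1}$
do not move the entry in position $k+1$. Moreover, $E\psi_kE$ is the sum of the
$\psi_ke(\bj)$ with $j_k=j_{k+1}=i_{k+1}$, which is zero by Lemma~\ref{LRel}.
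Hence
$$
e(\bi)A_k\psi_kA_ke(\bi)=e(\bi)A_k(E\psi_kE)A_ke(\bi)=0.
$$
By (\ref{ETower}), the space $e(\bi)A_ke(\bi)$ is therefore the same for
$k=1,\dots,d$, and for $k=1$ it is $Fe(\bi)$.
\end{proof}

\subsection{Classification of homogeneous modules}
We can now prove the theorem of Kleshchev and Ram.

\begin{Theorem}\label{TMain}{\rm \cite[Theorem 3.4]{KR1}}
For a homogeneous component $C$ of $G_\al$, let $S(C)$ be the vector space with
basis $\{v_\bi\mid\bi\in C\}$, placed in a single degree.
\begin{enumerate}
\item[{\rm (i)}] $S(C)$ is a homogeneous irreducible $R_\al$-module under the
action
$$
e(\bj)v_\bi=\de_{\bi,\bj}v_\bi,\qquad y_rv_\bi=0,\qquad
\psi_rv_\bi=
\begin{cases}
v_{s_r\bi}&\text{if $s_r\bi\in C$,}\\
0&\text{otherwise.}
\end{cases}
$$
Distinct components give non-isomorphic modules.
\item[{\rm (ii)}] Up to a shift of degree, every calibrated irreducible
$R_\al$-module, and in particular every homogeneous one, is isomorphic to some
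$S(C)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) By Lemma~\ref{LComb}(ii), $\psi_rv_\bi$ equals $v_{s_r\bi}$ if $s_r$ is
admissible for $\bi$, and is zero if not. The relations (\ref{RIdem}),
(\ref{RY}) and (\ref{RSquare}) are then immediate. Since $C$ has no forbidden
weight, all terms of (\ref{RMixed}) and the right hand side of (\ref{RBraid})
act as zero. Each side of (\ref{RFar}) sends $v_\bi$ to $v_{s_rs_t\bi}$ if both
$s_r$ and $s_t$ are admissible for $\bi$, and to zero otherwise. Each triple
product in (\ref{RBraid}) reverses the segment $i_r,i_{r+1},i_{r+2}$ by
interchanging each of its three pairs of entries once. So both products send
$v_\bi$ to $v_{s_rs_{r+1}s_r\bi}$ if
$a_{i_ri_{r+1}}=a_{i_ri_{r+2}}=a_{i_{r+1}i_{r+2}}=0$, and to zero otherwise.
Thus $S(C)$ is an $R_\al$-module. It is graded, because the $y_r$ and those
$\psi_re(\bi)$ which have non-zero degree act as zero.

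A non-zero submodule contains some $v_\bi$, as we see by applying the
idempotents, and then contains all of them, because $C$ is connected. So $S(C)$
is irreducible. Its set of weights is $C$, which gives the last assertion.

(ii) Let $M$ be calibrated and irreducible. Choose a weight $\bi$ of $M$ and a
non-zero homogeneous vector $m\in M_\bi$, and let $C$ be the component of
$\bi$. If $s_r$ is admissible for $\bj$, then $\psi_r:M_\bj\to M_{s_r\bj}$ is
injective by (\ref{RSquare}). So every element of $C$ is a weight of $M$. None
of them is forbidden, by Lemma~\ref{LRel}, and so $C$ is homogeneous by
Lemma~\ref{LComb}(i).

Place $S(C)$ in the degree of $m$, and let $L$ be the submodule of
$M\oplus S(C)$ generated by $(m,v_\bi)$. By Proposition~\ref{PCorner},
$$
L_\bi=e(\bi)Ae(\bi)\,(m,v_\bi)=F\,(m,v_\bi).
$$
Thus $L$ contains neither $(m,0)$ nor $(0,v_\bi)$. As both summands are
irreducible, $L$ meets each of them in zero. The projections $L\to M$ and
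$L\to S(C)$ are therefore injective. Being non-zero, they are also surjective,
and $M\cong L\cong S(C)$.
\end{proof}

Since $S(C)$ is homogeneous, we also recover \cite[Corollary 3.2]{KR1} and
\cite[Proposition 3.1(iii),(iv)]{KR1}, which were steps in the original proof.

\begin{Corollary}
Every calibrated irreducible $R_\al$-module is homogeneous. Its weights make up
one component of $G_\al$, and each occurs with multiplicity one.
\end{Corollary}

\subsection{Skew shapes and tableaux}
The classification is restated in terms of tableaux in
\cite[Theorem 3.6]{KR1}. For completeness we recall the dictionary, which
belongs to the theory of heaps \cite{V,St}.

Given $\bi\in I^\al$, take {\em beads} $B_1,\dots,B_d$, with $B_r$ on the
{\em runner} $i_r$. Give them the partial order generated by the relations
$B_r<B_s$ for $r<s$ and $a_{i_ri_s}\neq0$. The resulting poset $\la$, taken up
to isomorphisms which preserve runners, is the {\em configuration} of $\bi$. A
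{\em standard $\la$-tableau} is a listing $T=(T(1),\dots,T(d))$ of the beads
which is compatible with the order. Its sequence of runners $\bi^T$ again has
configuration $\la$, and it determines $T$, because the beads on each runner
form a chain.

The beads $T(r)$ and $T(r+1)$ can be comparable only through a generating
relation. So the listing $s_rT$ obtained by interchanging them is standard
exactly when $s_r$ is admissible for $\bi^T$. Such interchanges connect any two
standard tableaux $T\neq T'$. Indeed, some two consecutive beads of $T$ occur
in the opposite order in $T'$; they are incomparable, and interchanging them
lowers the number of pairs on which $T$ and $T'$ disagree. Hence
$T\mapsto\bi^T$ is a bijection from the standard $\la$-tableaux onto a
component $C$ of $G_\al$, and $\la$ and $C$ determine each other.

Call $\la$ a {\em skew shape} if any two beads on the same runner have between
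them at least two beads which lie on runners neighboring that one. Since beads
on neighboring runners are always comparable, this says exactly that $C$ is
homogeneous. Putting $S(\la)=S(C)$ and $v_T=v_{\bi^T}$ in
Theorem~\ref{TMain}, we find that the homogeneous irreducible modules are
labeled, up to shift, by the skew shapes, and that $\psi_rv_T$ is $v_{s_rT}$ if
$s_rT$ is standard and is zero otherwise.

The two separating beads must be allowed to share a runner, although the
wording of \cite[Definition 3.5]{KR1} asks for different runners. For example,
in type $D_4$ with central vertex $2$, the component
$\{(1,2,3,4,2,1),\,(1,2,4,3,2,1)\}$ is homogeneous, while the vertex $1$ has
only one neighbor.

\end{document}
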